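\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp Bounds on the Faraday Rotation of Diffuse Light in a Disordered Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Faraday angle $\Theta$ of multiply scattered light is found for a three-dimensional disordered slab with gyration $g$ along its normal. The ladder diagrams are summed without the diffusion approximation and without expanding in the field. In a thick slab $\Theta$ equals $\eta\,gk_0L/2$ plus a bounded surface term, and $\eta$ follows from an explicit dispersion equation. It is proved that $1<\eta\le 1.0912\ldots$ for every field and every absorption length, and that both bounds are sharp. Multiple scattering thus always increases the rotation rate, but by no more than about $9\%$. This replaces the previously predicted enhancement by the ratio $l_{in}/l$ of the inelastic and elastic mean free paths. The Kerr angle of the diffuse background is also obtained for all fields. It tends to $45^\circ$ in a strong field. The maximally crossed diagrams produce no ellipticity at leading order in $1/k_0l$.
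\end{abstract}

\maketitle

\section{Introduction}

A magnetic field breaks the reciprocity of light paths, and its effect on multiple scattering has been studied since the works of Golubentsev \cite{gol} and of MacKintosh and John \cite{mj}. Most attention has gone to interference effects, in particular the suppression of coherent backscattering \cite{elm,mm,tmn,lt,lm,lerm,gr}.

The rotation of the mean polarization plane is less well understood. Large Faraday angles were observed in nanoparticle composites \cite{uch,dani}. Motivated by such experiments, Gasparian and Gevorkian \cite{gg} considered a slab of thickness $L$ with white-noise disorder. Keeping only the diffusion pole of the ladder, they obtained for $gk_0l\ll1$
\begin{equation}
\tan\Theta\approx\frac{3}{2\pi}\frac{l_{in}}{l}\sin gk_0L .
\label{old}
\end{equation}
The rotation would then be multiplied by the number of scatterings. Later work treated an unbounded medium at leading order in the gyration. Field correlations were calculated in Ref.~\cite{knb}. Polarization eigenchannels, and their oscillations in a magnetic field, were discussed in Ref.~\cite{nkab}.

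Exact methods come from radiative transfer theory. At zero field, Rayleigh scattering in a half-space was solved by Chandrasekhar \cite{ch}. Amic, Luck and Nieuwenhuizen \cite{aln} extended that solution and determined the depolarization lengths. Complex intensities and $H$-function methods have also been applied to atmospheres with a normal magnetic field, for axially symmetric radiation (see Refs.~\cite{abi,sgs} and the work of Silant'ev cited there). The separation of azimuthal harmonics and the Wiener--Hopf method used below belong to this literature.

In this paper we solve the model of Ref.~\cite{gg} for arbitrary $gk_0l$ and $l_{in}/l$. The linear polarization of a normally incident beam obeys a closed scalar equation that has no diffusion pole. We locate the complex decay rate of this equation for all parameters, derive the resulting rotation law, and determine the exact range of the enhancement factor. To our knowledge these results are new. They show that Eq.~(\ref{old}) does not follow from the full ladder sum.

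Section II defines the model, and Sec.~III reduces it to the scalar equation. Transmission is treated in Sec.~IV and reflection in Sec.~V. Section VI concerns experiment, and Sec.~VII is a summary. The proofs are given in three Appendices.

\section{Formulation of the Problem}

A linearly polarized plane wave with wave number $k_0$ falls normally on the slab $0<z<L$. As in Ref.~\cite{gg}, the permittivity is
\begin{equation}
\varepsilon_{ij}=[1+\delta\varepsilon({\bf R})]\delta_{ij}-ie_{ijk}g_k,\qquad
\langle\delta\varepsilon({\bf R})\delta\varepsilon({\bf R}')\rangle=\frac{6\pi}{k_0^4l}\,\delta({\bf R}-{\bf R}'),
\label{model}
\end{equation}
with ${\bf g}=g\hat{\bf z}$. There is no index mismatch at the boundaries. Absorption is described by the length $l_{in}$. We introduce the extinction length, the albedo, the field parameter and the optical thickness,
\begin{equation}
l_e=\frac{l\,l_{in}}{l+l_{in}},\qquad a=\frac{l_e}{l}\in(0,1],\qquad \beta=gk_0l_e,\qquad \tau=\frac{L}{l_e}.
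\end{equation}
From now on $z$ and the path length $s$ are measured in units of $l_e$.

We work at leading order in $1/k_0l$ with $a$, $\beta$ and $\tau$ fixed. The mean intensity is then the sum of the ladder diagrams built from far-zone averaged Green's functions. This is the only physical approximation, and ``exact'' below refers to this sum.

The averaged Green's function \cite{mj,gg} at ${\bf R}=l_es\,{\bf n}$ is $-e^{ik_0R-s/2}M/4\pi R$, where
\begin{equation}
M({\bf n},s)=\cos\phi\,(1-{\bf n}{\bf n}^T)+\sin\phi\,[{\bf n}\times],\qquad \phi=\tfrac12\beta\mu s,\quad \mu=n_z .
\label{M}
\end{equation}
This real matrix projects on the plane transverse to ${\bf n}$ and rotates that plane by $\phi$. Positive angles are counted in the sense of the ordinary Faraday rotation for $g>0$. One rung of the ladder maps the coherency matrix $\rho_{ij}=\langle E_iE_j^*\rangle$ to $M\rho M^T$, with the weight $(3a/8\pi)e^{-s}ds\,d\Omega_{\bf n}$.

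Let ${\bf w}=\hat{\bf x}+i\hat{\bf y}$. For light travelling along $\pm\hat{\bf z}$, the complex Stokes parameter in the fixed $xy$ axes and the rotation angle are
\begin{equation}
Z={\bf w}^T\rho\,{\bf w}=\rho_{xx}-\rho_{yy}+2i\,{\rm Re}\,\rho_{xy},\qquad
\Theta=\frac12\arg\frac{Z_{out}}{Z_{in}} .
\label{angle}
\end{equation}
The branch is fixed by continuity in $\beta$, with $\Theta=0$ at $\beta=0$. This $\Theta$ is the angle at which an analyzer transmits most. Unlike the ratio $\rho_{xy}/\rho_{yy}$ used in Ref.~\cite{gg}, it is unaffected by an unpolarized background. The numerator of that ratio is contained in ${\rm Im}\,Z$, so we obtain it as well.

\section{Coherent Wave and the Ladder Equation}

Equation (\ref{M}) gives ${\bf w}^TM(\pm\hat{\bf z},s)=e^{i\beta s/2}{\bf w}^T$. The coherent wave therefore has
\begin{equation}
Z(z)=Z_{in}e^{-pz},\qquad p=1-i\beta .
\end{equation}
It leaves the slab rotated by $\beta\tau/2=gk_0L/2$, whatever the disorder.

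For a general direction, expand $M^T{\bf w}$ in the basis ${\bf w}$, ${\bf w}^*$, $\hat{\bf z}$. The coefficient of ${\bf w}$ is
\begin{equation}
\alpha=\frac{1+\mu^2}{2}\cos\phi+i\mu\sin\phi=\frac14\left[(1+\mu)^2e^{i\phi}+(1-\mu)^2e^{-i\phi}\right].
\end{equation}
The other two coefficients are proportional to $e^{2i\varphi}$ and $e^{i\varphi}$, where $\varphi$ is the azimuth of ${\bf n}$. Since $\rho$ depends only on $z$, the azimuthal average of ${\bf w}^TM\rho M^T{\bf w}$ is $\alpha^2Z$. The function $\Gamma(z)=Z(z)/Z_{in}$ therefore obeys the closed equation
\begin{equation}
\Gamma(z)=e^{-pz}+\int_0^\tau K(z-z')\Gamma(z')\,dz',
\label{milne}
\end{equation}
with the even kernel
\begin{equation}
K(x)=c\int_0^1\frac{d\mu}{\mu}\,e^{-|x|/\mu}\left[(1+\mu)^2e^{i\beta|x|/2}+(1-\mu)^2e^{-i\beta|x|/2}\right]^2,\qquad c=\frac{3a}{64}.
\label{K}
\end{equation}
For the diffuse light emerging along $+\hat{\bf z}$ and $-\hat{\bf z}$, the ratio $Z_{out}/Z_{in}$ per unit solid angle is $3a/8\pi$ times
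\begin{equation}
Z_t=\int_0^\tau\Gamma(z)e^{-p(\tau-z)}dz,\qquad Z_b=\int_0^\tau\Gamma(z)e^{-pz}dz,
\label{out}
\end{equation}
respectively.

Let $K_*$ be the kernel at $a=1$, $\beta=0$. It is positive, and
\begin{equation}
|K(x)|\le aK_*(x),\qquad \int_{-\infty}^\infty K_*\,dx=\frac38\int_0^1(1+\mu^2)^2d\mu=\frac{7}{10}.
\label{norm}
\end{equation}
The ladder series for $\Gamma$ thus converges geometrically even without absorption, and $|\Gamma|\le10/3$ for all parameters. The diffusion pole, which gives the factor $l_{in}/l$ in Eq.~(\ref{old}), is absent. The reason is that the diffusion mode $\rho\propto1$ radiates $MM^T=1-\hat{\bf z}\hat{\bf z}^T$ along the normal, and this matrix has no $xy$ component.

\section{Diffuse Contribution to the Faraday Rotation}

The decay of $\Gamma$ is governed by the even dispersion function
\begin{equation}
\Lambda(q)=1-\int_{-\infty}^\infty K(x)e^{qx}dx=1-c\,[F(q+i\beta)+F(-q+i\beta)+F_0(q)],
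\label{Lam}
\end{equation}
where $|{\rm Re}\,q|<1$ and
\begin{equation}
F(u)=\int_{-1}^1\frac{(1+\mu)^4}{1-\mu u}\,d\mu,\qquad F_0(u)=2\int_{-1}^1\frac{(1-\mu^2)^2}{1-\mu u}\,d\mu .
\end{equation}
Appendix A shows that, for every real $\beta$ and every $a\in(0,1]$, $\Lambda$ has exactly one zero in $0\le{\rm Re}\,q<1$, and that this zero is simple. We write it as
\begin{equation}
\kappa=r-i\eta\beta ,
\label{kappa}
\end{equation}
with $\eta$ defined at $\beta=0$ by continuity. The boundaries enter through the function
\begin{equation}
H(q)=\exp\left[-\frac q\pi\int_0^\infty\frac{\ln\Lambda(iy)}{q^2+y^2}\,dy\right],\qquad {\rm Re}\,q>0 .
\label{H}
\end{equation}

The solution of Eq.~(\ref{milne}) in Appendix C gives
\begin{equation}
Z_t={\cal A}\,e^{-\kappa\tau}\left[1+O(e^{-\delta\tau})\right],\qquad
{\cal A}=-\frac{H(p)^2}{(p-\kappa)^2H(\kappa)^2\Lambda'(\kappa)} ,
\label{Zt}
\end{equation}
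with $\delta>0$. The Faraday angle of a thick slab is
\begin{equation}
\Theta=\eta\,\frac{gk_0L}{2}+\frac12\arg{\cal A}+O\!\left(\min\{|\beta|,1\}\,e^{-\delta\tau}\right).
\label{main}
\end{equation}
The surface term $\arg{\cal A}$ is $O(\min\{|\beta|,1\})$. The number $\delta$ and the implied constants do not depend on $\beta$ or $\tau$. They can also be chosen independently of $l_{in}$ in the range $l\le l_{in}\le\infty$. Hence the ratio of the diffuse to the coherent rotation is $\eta+O(l_e/L)$, uniformly in the field.

The enhancement factor satisfies
\begin{equation}
1<\eta(\beta,a)\le\eta_*=1.0912\ldots
\label{bound}
\end{equation}
for all $\beta$ and $a$ (Appendix B). The upper bound is attained only at $\beta=0$, $a=1$. The lower bound is approached as $|\beta|\to\infty$. Equations (\ref{main}) and (\ref{bound}) are the principal results of this paper.

In a weak field the formulas are elementary. With $\nu=1/r$,
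\begin{equation}
\frac{3a\nu}{16}\left[(1+\nu^2)^2\ln\frac{\nu+1}{\nu-1}-2\nu^3-\frac{14}{3}\nu\right]=1,
\label{nu}
\end{equation}
\begin{equation}
\eta(0,a)=\frac{2(J_2+J_4)}{J_1+2J_3+J_5},\qquad J_n=\int_{-1}^1\frac{\mu^n\,d\mu}{(\nu-\mu)^2}.
\label{eta0}
\end{equation}
At $a=1$ the root is $\nu=1.349587$, the known zero-field depolarization length \cite{ch,aln}. We denote the corresponding rate by $r_*=0.740967$. Then $J_1,\ldots,J_5$ equal $1.38088$, $1.29233$, $0.97311$, $0.93942$, $0.76326$, which gives $\eta_*=1.09123$.

In a strong field $\eta-1=O(\beta^{-2})$, and $r$ tends to the root $r_\infty$ of $cF(r_\infty)=1$. Without absorption $r_\infty=0.877$. The depolarization length $l_e/r$ thus goes from $1.350\,l$ at zero field to $1.140\,l$ at infinite field. It stays between $l_e$ and $l_e/r_*$ for all parameters, so the field never destroys the deep polarized mode.

We can now compare with Eq.~(\ref{old}). For incidence polarized along a coordinate axis, the leading term of the transmitted ${\rm Re}\,\rho_{xy}$ is proportional to
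\begin{equation}
|{\cal A}|\,e^{-rL/l_e}\sin(\eta gk_0L+\arg{\cal A}).
\end{equation}
Reference \cite{gg} has $(l_{in}/l)e^{-L/l}\sin gk_0L$ for this quantity. The oscillation with the field is confirmed, with a slightly shorter period. The amplitude, however, has no factor $l_{in}/l$ or $L^2/l^2$. The disagreement is therefore not a matter of how the angle is defined.

Physically, long diffusive paths carry the intensity but have lost their polarization. The mean Faraday angle consequently does not measure the diffusive traversal time. The factor $\eta$ should also be distinguished from the effective Verdet constant inferred from backscattering or speckle decorrelation \cite{lt,lm,lerm}. That constant describes the spread of the Faraday phase over all paths.

\section{Rotation in the Backscattered Light}

For a half-space, Appendix C gives $Z_b=H(p)^2/2p$. The Kerr angle of the diffuse background is therefore
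\begin{equation}
\Theta_b=\frac12\arctan\beta+{\rm Im}\ln H(1-i\beta)
\label{kerr}
\end{equation}
for arbitrary field and absorption. The first term is the single-scattering result. The second contains all higher orders and is smaller than $0.61$ in modulus. The limiting behavior is
\begin{equation}
\frac12<\left.\frac{d\Theta_b}{d\beta}\right|_{\beta=0}<1.4,\qquad \lim_{\beta\to\pm\infty}\Theta_b=\pm\frac\pi4 .
\label{kerrlim}
\end{equation}
In fixed axes the weak-field Kerr angle has the sign of the Faraday angle, whereas Ref.~\cite{gg} gives $-\frac32gk_0l$. There is also no critical field beyond which the angle disappears. What decays in a strong field is the polarized intensity, $|Z_b|=|H(p)|^2/(2\sqrt{1+\beta^2})$.

In the exact backscattering direction the maximally crossed diagrams must be added. Let $S(\beta)$ be the product of the matrices $M$ along a path, restricted to the $xy$ plane. By Eq.~(\ref{M}), $M$ is unchanged under ${\bf n}\to-{\bf n}$, and transposition reverses the sign of $\beta$. The reversed path therefore has the matrix $S(-\beta)^T$, which is the transposition rule of Ref.~\cite{mm}. The two paths have the same scalar phase and attenuation.

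For a real incident polarization ${\bf e}$, the ladder and crossed terms of such a pair add up to a positive multiple of ${\bf E}{\bf E}^T$, where
\begin{equation}
{\bf E}=[S(\beta)+S(-\beta)^T]\,{\bf e}
\end{equation}
is real. Single-scattering terms are real as well. The total coherency matrix is thus real and symmetric, and the ellipticity vanishes for every $\beta$. The ellipticity $g/4=\beta/4k_0l_e$ reported in Ref.~\cite{gg} is of higher order in $1/k_0l$. Our calculation neither confirms nor excludes it.

The crossed diagrams do affect the rotation at leading order. For double scattering both paths have the same coefficient $\alpha$, so the crossed contribution to $Z$ equals the ladder contribution. We have not summed the higher crossed terms. Equation (\ref{kerr}) therefore applies outside the backscattering cone, at angles $1/k_0l\ll\theta\ll1$.

\section{Comparison with Experiment}

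For the nanoparticle suspension of Ref.~\cite{dani}, the authors of Ref.~\cite{gg} estimated $l_{in}/l\approx4$. They attributed the measured excess of the Verdet constant to this factor. For $l_{in}=4l$ we have $a=0.8$, and Eqs.~(\ref{nu}) and (\ref{eta0}) give
\begin{equation}
\nu=1.163,\qquad \eta=1.029 .
\end{equation}
Multiple scattering in a gyrotropic host thus adds $3\%$ to the rotation rate of the diffuse light and nothing to that of the coherent beam. By Eq.~(\ref{bound}), no other choice of $l$ and $l_{in}$ can produce a factor of four. The observed excess must come from something outside the model (\ref{model}), for example the magneto-optical response of the particles themselves.

A direct test would use small nonmagnetic scatterers in an index-matched Faraday-active host. For weak absorption and weak field, $d\Theta/dL$ measured just off the axis of a thick slab should exceed its value in the coherent beam by $9.1\%$.

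\section{Summary}

We have summed the ladder diagrams for the linear polarization of light in a disordered gyrotropic slab, at arbitrary field and absorption. The plane of polarization of the transmitted diffuse light turns at a constant rate per unit thickness. The ratio of this rate to that of the clean medium takes exactly the values in $(1,\eta_*]$, with $\eta_*=1.0912\ldots$. It does not grow with the number of scatterings. The Kerr angle of the background is given by Eq.~(\ref{kerr}) and tends to $45^\circ$ in a strong field. These results concern white-noise disorder, normal incidence and a longitudinal field. Finite-size or magneto-optical scatterers, and the rotation inside the backscattering cone, remain to be treated.

\appendix

\section{The zero of the dispersion function}

For $0\le r\le1$ put $P_\pm=(1\pm\mu)^2$ and $D_\pm=(1\pm r\mu)^2$. Combining $\mu$ with $-\mu$ gives ${\rm Im}\,F(\pm r+it)=tA(\pm r,t)$ and ${\rm Im}\,F_0(r+it)=tB(r,t)$, where
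\begin{eqnarray}
A(\pm r,t)&=&\int_0^1\mu\left[\frac{P_+^2}{D_\mp+\mu^2t^2}-\frac{P_-^2}{D_\pm+\mu^2t^2}\right]d\mu,\nonumber\\
B(r,t)&=&2\int_0^1\mu P_+P_-\left[\frac{1}{D_-+\mu^2t^2}-\frac{1}{D_++\mu^2t^2}\right]d\mu .
\label{AB}
\end{eqnarray}
Clearly $A(r,t)>0$ and $B(r,t)\ge0$. Hence the zeros of $1/c-F(u)$ in $0\le{\rm Re}\,u<1$ are real. On $[0,1)$ the function $F$ increases from $32/5$ to infinity, while $1/c\ge64/3$. There is thus exactly one zero, $r_\infty$, and it is simple.

With $u=q+i\beta$ we have
\begin{equation}
\Lambda/c=[1/c-F(u)]-[F(2i\beta-u)+F_0(u-i\beta)] .
\label{split}
\end{equation}
Since $|1-\mu v|\ge1-\mu\,{\rm Re}\,v$, the second bracket is bounded in modulus by $m({\rm Re}\,u)$, where $m(r)=F(-r)+F_0(r)$. This function is convex, with $m(0)=128/15$ and $m(1)=20/3$. We claim that
\begin{equation}
|1/c-F(u)|>m({\rm Re}\,u)
\label{rouche}
\end{equation}
holds with a positive margin on the boundary of the strip $0\le{\rm Re}\,u\le1$. This inequality does not involve $\beta$. By conjugation it suffices to consider ${\rm Im}\,u\ge0$.

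(i) For ${\rm Re}\,u=0$, and for large ${\rm Im}\,u$, we have $|F|\le32/5$. The left side is then at least $224/15$.

(ii) As $u\to1$, $F$ diverges logarithmically.

(iii) Let $u=1+it$ with $t\ge1/2$. Then $(1-\mu)/[(1-\mu)^2+\mu^2t^2]\le2$, so ${\rm Re}\,F\le64/5$. The left side is at least $128/15>20/3$.

(iv) Let $u=1+it$ with $0<t\le1/2$. Negative $\mu$ contribute at least $-t/30$ to ${\rm Im}\,F$. For positive $\mu$, substitute $\mu=(1+t\tan\chi)^{-1}$ to get
\begin{equation}
{\rm Im}\,F\ge\int_0^{\pi/2}\mu(1+\mu)^4\,d\chi-\frac1{60}.
\end{equation}
The integrand is a decreasing convex function of $t\tan\chi$. On $0<\chi<\pi/4$ the mean of $t\tan\chi$ is at most $(\ln2)/\pi$, and $[1+(\ln2)/\pi]^{-1}>0.819$. By Jensen's inequality the integral exceeds $(\pi/4)\cdot0.819\cdot1.819^4>7$. Hence ${\rm Im}\,F>6.98>20/3$.

By continuity there is an $r_1<1$, independent of $\beta$, such that Eq.~(\ref{rouche}) holds with a positive margin throughout $r_1\le{\rm Re}\,u<1$. The same $r_1$ serves for all $a\in[1/2,1]$. Rouch\'e's theorem on a tall rectangle with $0\le{\rm Re}\,u\le r_1$ now shows that $\Lambda$ has exactly one zero $\kappa$, counted with multiplicity. We also have the following facts.

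(a) The modulus $|\Lambda|$ is bounded below on ${\rm Re}\,q=r_1$, uniformly in $\beta$.

(b) The point $\kappa+i\beta$ stays in a compact subset of ${\rm Re}\,u<r_1$ that does not depend on $\beta$.

(c) The zero $\kappa$ is real-analytic in $(\beta,a)$, and it is real at $\beta=0$.

(d) As $|\beta|\to\infty$, the second bracket in Eq.~(\ref{split}) tends to zero locally uniformly in $u$. Hence $\kappa+i\beta\to r_\infty$ and $\Lambda'(\kappa)\to-cF'(r_\infty)\ne0$.

Finally, Eq.~(\ref{norm}) gives $1=|\int Ke^{\kappa x}dx|\le a\int K_*e^{rx}dx$. The last integral increases with $r\ge0$ and equals one at $r_*$. Therefore $r\ge r_*$, with strict inequality when $a<1$.

\section{Bounds on the enhancement factor}

The imaginary part of $\Lambda(\kappa)=0$, divided by $c\beta$, reads
\begin{equation}
\Xi(\eta,r,\beta)\equiv f_1+f_2-f_3=0,
\label{Xi}
\end{equation}
where
\begin{equation}
f_1=(\eta-1)A(r,(\eta-1)\beta),\quad f_2=\eta B(r,\eta\beta),\quad f_3=(\eta+1)A(-r,(\eta+1)\beta).
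\end{equation}
By continuity it also holds at $\beta=0$. There $\Xi$ is an increasing linear function of $\eta$, and its root is Eq.~(\ref{eta0}). For $\eta\ge1$, Eq.~(\ref{AB}) shows that $\Xi$ is strictly increasing in $r$. We prove below that
\begin{equation}
\Xi(1,1,\beta)\le0\quad\mbox{for all }\beta,\qquad \Xi(\eta_*,r_*,\beta)>0\quad\mbox{for }\beta\ne0 .
\label{two}
\end{equation}

These inequalities imply Eq.~(\ref{bound}). Indeed, $r_*\le r<1$ and $\Xi(\eta_*,r_*,0)=0$. At every parameter point other than $(\beta,a)=(0,1)$ we therefore have $\Xi(1,r,\beta)<0<\Xi(\eta_*,r,\beta)$. The continuous function $\eta(\beta,a)$ thus avoids the values $1$ and $\eta_*$ on this connected set. At $\beta=0$, $a<1$ it lies between them, by linearity. It therefore does so on the whole set.

{\it First inequality.} At $r=1$ we have $D_\pm=P_\pm$. Put $y_\pm=\mu^2\beta^2/P_\pm$ and $y=y_++y_-$. Then
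\begin{equation}
\Xi(1,1,\beta)=2\int_0^1\mu(P_+-P_-)\left[\frac1{1+y+y_+y_-}-\frac{1+4y}{1+4y+16y_+y_-}\right]d\mu .
\end{equation}
The bracket is not positive, because $(1+4y)(1+y)\ge1+4y+4y^2$ and $y^2\ge4y_+y_-$.

{\it Second inequality.} Set $r=r_*$ and $\eta=\eta_*$. By evenness take $\beta>0$, and regard the $f_j$ as functions of $x=\beta^2$. We need seven integrals of rational functions over $0<\mu<1$. Their values, rounded in the safe direction, satisfy
\begin{eqnarray}
&&I_1=\int\frac{\mu^3P_+^2}{D_-^2}<460,\qquad I_2=\int\frac{\mu P_+P_-}{D_-}<0.5,\qquad I_3=\int\frac{\mu^3P_+P_-}{D_-^2}<0.81,\nonumber\\
&&I_4=\int\frac{\mu^3P_+^2}{D_+^2}>0.40,\qquad I_5=\int\frac{\mu^3P_-^2}{D_-^2}<0.03,\nonumber\\
&&I_6=\int\frac{\mu(1+\mu^2)}{1+r\mu}<0.5,\qquad I_7=8\int\frac{\mu^2(1+\mu^2)}{D_-}>30.7 .
\end{eqnarray}

Consider first $\beta\le0.9$. We use $1/D-1/(D+\sigma)=\sigma/[D(D+\sigma)]$. The negative terms of $f_1$ and $f_2$ increase with $x$, so they can be dropped when bounding the decrease of these functions. This gives
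\begin{equation}
f_1(0)-f_1(x)\le(\eta-1)^3I_1\,x\le0.35\,x .
\end{equation}
The positive term of $f_2$ is a positive mixture of functions $1/(1+\sigma x)$. At $x=0$ it has the value $2\eta I_2<1.1$ and the slope $-2\eta^3I_3>-2.11$. Jensen's inequality then yields
\begin{equation}
f_2(0)-f_2(x)\le\frac{2.11\,x}{1+1.9\,x}.
\end{equation}
In $f_3$ we use $(\eta+1)^2\mu^2/D_+\le(\eta+1)^2/(1+r)^2<1.45$, and find
\begin{equation}
f_3(0)-f_3(x)\ge(\eta+1)^3x\left[\frac{I_4}{1+1.45x}-I_5\right]\ge x\left[\frac{3.65}{1+1.45x}-0.28\right].
\end{equation}
Since $\Xi=0$ at $x=0$, the three estimates give
\begin{equation}
\Xi\ge x\left[\frac{1.54}{1+1.45x}-0.63\right]>0\qquad\mbox{for }0<x\le0.81 .
\end{equation}

Now let $\beta\ge0.9$. From $D_-\le D_+$ and $P_+^2-P_-^2=8\mu(1+\mu^2)$,
\begin{equation}
A(r,t)\ge\frac{I_7}{1+t^2/(1-r)^2},\qquad
A(-r,t)\le8\int_0^1\frac{\mu^2(1+\mu^2)}{D_++\mu^2t^2}\,d\mu\le\min\left\{\frac{4I_6}{t},\frac{32}{3t^2}\right\}.
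\label{large}
\end{equation}
The last step uses $D_++\mu^2t^2\ge2(1+r\mu)\mu t$ and $D_+\ge0$, respectively. Hence
\begin{equation}
f_1\ge\frac{2.8}{1+\beta^2/8},\qquad f_3\le\min\left\{\frac2\beta,\frac{5.2}{\beta^2}\right\}.
\end{equation}
The lower bound on $f_1$ exceeds $2/\beta$ for $0.9\le\beta\le10$, and exceeds $5.2/\beta^2$ for $\beta\ge10$. Since $f_2\ge0$, Eq.~(\ref{two}) is proved.

The bound $A(-r,t)\le32/3t^2$ holds for every $r\in[0,1]$. At the actual root it gives $f_1\le f_3\le16/3\beta^2$. By (d), $A(r,(\eta-1)\beta)\to F'(r_\infty)>0$ as $|\beta|\to\infty$. Thus $\eta-1=O(\beta^{-2})$, and the lower bound in Eq.~(\ref{bound}) is sharp.

\section{Solution of the ladder equation}

{\it Half-space.} We use the standard factorization for integrable kernels \cite{krein}. By Eq.~(\ref{norm}), the logarithm in Eq.~(\ref{H}) can be expanded in the convolution powers $K^{*n}$:
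\begin{equation}
\ln H(q)=\sum_{n\ge1}\frac1n\int_0^\infty K^{*n}(x)e^{-qx}dx,\qquad |\ln H(q)|\le-\frac12\ln\frac3{10}<0.61
\label{series}
\end{equation}
for ${\rm Re}\,q\ge0$. On the imaginary axis $\Lambda(q)H(q)H(-q)=1$. Each of $H^{\pm1}$ equals one plus the Laplace transform of an integrable function.

Let $\Gamma_\infty$ solve Eq.~(\ref{milne}) with $\tau=\infty$, and set it to zero for $z<0$. Since $2/3<r_*$, we have $\int K_*e^{2x/3}dx<1$. Iteration then gives $\Gamma_\infty=O(e^{-2z/3})$ with an absolute constant. On the whole line,
\begin{equation}
\Gamma_\infty-K*\Gamma_\infty=
\begin{cases}e^{-pz},&z>0,\\ -N(-z),&z<0,\end{cases}
\qquad N(x)=\int_0^\infty K(x+\zeta)\Gamma_\infty(\zeta)\,d\zeta .
\label{line}
\end{equation}
Denote Laplace transforms by hats. Transforming Eq.~(\ref{line}) and multiplying by $H(-q)$, we find
\begin{equation}
\frac{\hat\Gamma_\infty(q)}{H(q)}-\frac{H(p)}{p+q}=\frac{H(-q)-H(p)}{p+q}-H(-q)\hat N(-q).
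\end{equation}
The two sides are transforms of integrable functions supported on opposite half-lines, so both vanish. Thus
\begin{equation}
\hat\Gamma_\infty(q)=\frac{H(p)H(q)}{p+q},\qquad Z_b=\hat\Gamma_\infty(p)=\frac{H(p)^2}{2p},
\label{half}
\end{equation}
which proves Eq.~(\ref{kerr}).

{\it Limits of the Kerr angle.} At $\beta=0$ the function $-i\partial_\beta K$ is even and positive, with integral $2a/5$. Differentiate the series (\ref{series}) for $\ln H(1-i\beta)$ term by term. All contributions to the slope are positive. Those from $e^{-px}$ sum to less than $0.61/e$, because $xe^{-x}\le1/e$. Those from $K$ sum to at most $\frac12\cdot\frac25\cdot\frac{10}3=\frac23$. This gives the first part of Eq.~(\ref{kerrlim}).

For the second part, write $K(x)=\sum_{h=0,\pm1}K_h(x)e^{ih\beta x}$, where the $K_h$ are real, integrable and independent of $\beta$. The $n$th term of $\ln H(p)$ is a sum of integrals with the phases $\exp[i\beta\sum_j(h_j+1)x_j]$. By the Riemann--Lebesgue lemma, only the real term with all $h_j=-1$ survives as $|\beta|\to\infty$. The series converges uniformly in $\beta$, so ${\rm Im}\ln H(p)\to0$.

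{\it Finite slab.} Let $K_\tau$ be the integral operator in Eq.~(\ref{milne}). On $[0,\tau]$,
\begin{equation}
\Gamma=\Gamma_\infty-(1-K_\tau)^{-1}\psi,\qquad \psi(z)=\int_\tau^\infty K(z-z')\Gamma_\infty(z')\,dz' .
\end{equation}
Both the supremum and the integral of $|\psi|$ are $O(e^{-2\tau/3})$. Hence $\sup|\Gamma-\Gamma_\infty|=O(e^{-2\tau/3})$. The operator $K_\tau$ is symmetric and commutes with the reflection $z\to\tau-z$, so
\begin{equation}
Z_t=\int_0^\tau e^{-p(\tau-z)}\Gamma_\infty(z)\,dz-\int_0^\tau\Gamma(\zeta)\psi(\tau-\zeta)\,d\zeta .
\end{equation}
In the last integral we replace $\Gamma$ by $\Gamma_\infty$ and extend the upper limit to infinity. Each step costs $O(e^{-4\tau/3})$, and the integral becomes $\int_0^\infty N(x)\Gamma_\infty(\tau+x)\,dx$.

Up to this error, $Z_t$ is the convolution of $\Gamma_\infty$ with the right side of Eq.~(\ref{line}). That convolution has the transform $\Lambda\hat\Gamma_\infty^2$. Inverting it, using Eq.~(\ref{half}) and changing $q$ to $-q$, we obtain
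\begin{equation}
Z_t=\frac{H(p)^2}{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{-q\tau}\,dq}{(p-q)^2H(q)^2\Lambda(q)}+O(e^{-4\tau/3}).
\end{equation}
Move the contour to ${\rm Re}\,q=r_1$. The only pole crossed is $\kappa$, and it contributes ${\cal A}e^{-\kappa\tau}$. On the new line $1/\Lambda$ and $H^{\pm1}$ are bounded, by (a) and Eq.~(\ref{series}), while $\int|p-q|^{-2}|dq|=\pi/(1-r_1)$. The remainder is therefore $O(e^{-r_1\tau})$, uniformly in $\beta$.

By (b), (d) and Eq.~(\ref{series}), the modulus $|{\cal A}|$ is bounded above and away from zero, and the continuous branch of $\arg{\cal A}$ is bounded. Also ${\cal A}$ is smooth in $\beta$ and positive at $\beta=0$, so $\arg{\cal A}=O(\min\{|\beta|,1\})$. By (b) we can choose $\delta>0$ with $r_1-r\ge2\delta$ for all $\beta$. This proves Eq.~(\ref{Zt}). In particular, once $\tau$ is large enough, $Z_t$ does not vanish for any field.

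It remains to control the phase at small $\beta$. We have $|\partial_\beta K|\le|x|K_*$ and $|\partial_\beta e^{-pz}|=ze^{-z}$. All the integrals estimated above converge with exponential room, so the $\beta$-derivative of the remainder is also $O(e^{-r_1\tau})$. Let $E$ be the relative error in Eq.~(\ref{Zt}). For $|\beta|\le1$ we get $\partial_\beta E=O((1+\tau)e^{-2\delta\tau})$. Since $E$ is real at $\beta=0$, it follows that ${\rm Im}\,E=O(\min\{|\beta|,1\}e^{-\delta\tau})$. Taking the argument of Eq.~(\ref{Zt}) gives Eq.~(\ref{main}).

\end{document}
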